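\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ol}{\omega_{\lambda}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lsS}{\limsup\nolimits_{\Sigma}}
\newcommand{\head}[1]{\paragraph{\textmd{\textit{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{The exact damping threshold for linear hyperbolic equations
with time-dependent propagation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

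\begin{document}
\maketitle

\begin{abstract}
We determine how much damping is needed for the equation
$u''+2\delta A^{\sigma}u'+c(t)Au=0$ to be well-posed in the energy
space for all coefficients $c(t)$ with given bounds and a given
continuity modulus.

For $\sigma\in(0,1/2)$ we identify the threshold value of $\delta$ for
every modulus. Above it solutions are smoothed, and below it they can
instantly cease to be distributions. For H\"older coefficients of the
critical order $1-2\sigma$ the threshold is an explicit integral, and
the problem is well-posed also at the threshold itself. For
$\sigma\leq 1/4$ we obtain a necessary and sufficient condition for
every modulus.

For $\sigma=1/2$ and measurable coefficients we also find a necessary
and sufficient condition. In this case the obstruction is a blow-up as
$t\to0^{+}$.

\vspace{2ex}
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):}
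35L90, 35B65, 34D08.
\end{abstract}

\section{Introduction}

Let $A$ be a nonnegative self-adjoint operator on a separable real
Hilbert space $H$. This paper is about the Cauchy problem
\begin{equation}\label{eq}
u''(t)+2\delta A^{\sigma}u'(t)+c(t)Au(t)=0,
\qquad u(0)=u_0,\quad u'(0)=u_1,
\end{equation}
with a coefficient such that
\begin{equation}\label{class}
\mu_1\leq c(t)\leq\mu_2,\qquad |c(t)-c(s)|\leq\omega(|t-s|).
\end{equation}
Unless otherwise stated, $0<\mu_1<\mu_2$.

\head{The non-dissipative case}
Colombini, De~Giorgi and Spagnolo~\cite{dgcs} discovered that, for
$\delta=0$, a H\"older coefficient can turn Gevrey data into something
that is not a distribution at any positive time. As in~\cite{gg1}, we
call this the (DGCS)-phenomenon.

\head{The dissipative case}
Ghisi and Gobbino~\cite{gg1} proved that damping always rules out this
phenomenon if $\sigma>1/2$. If $\sigma<1/2$ and
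$\omega(x)=Mx^{\alpha}$, it is ruled out for $\alpha>1-2\sigma$, and it
occurs for $\alpha<1-2\sigma$. For $\alpha=1-2\sigma$ they obtained
well-posedness in the energy space when
\begin{equation}\label{old-good}
4\delta^2\mu_1>M^2+2\delta M,
\end{equation}
and later, in~\cite{gg3}, the (DGCS)-phenomenon when
\begin{equation}\label{old-bad}
\delta<\frac{M}{32\mu_2^{(1+\alpha)/2}}.
\end{equation}
To our knowledge, the values of $\delta$ in between have remained
undecided. The degenerate case $\mu_1=0$ is studied in~\cite{gg2}.

\head{The exact threshold}
We close the gap between (\ref{old-good}) and (\ref{old-bad}). When
$\alpha=1-2\sigma\in(0,1)$, problem (\ref{eq}) is well-posed in the
energy space for all coefficients in the class \emph{if and only if}
\begin{equation}\label{dstar-holder}
\delta\geq\delta_*=\frac{J_\alpha M}{\mu_1^{(1+\alpha)/2}},
\qquad
J_\alpha:=\frac1{2\pi}\int_0^{\pi/2}s^{\alpha}\sin s\,ds,
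\end{equation}
and the (DGCS)-phenomenon occurs for every smaller $\delta$. For
instance, if $M=\mu_1=1$ and $\alpha=1/2$, condition (\ref{old-good})
reads $\delta>0.809\ldots$, condition (\ref{old-bad}) requires
$\delta<1/32$, and the threshold is $0.1555\ldots$

The H\"older case is part of a more general picture.
\begin{itemize}
\item We identify the threshold for every continuity modulus
(Theorem~\ref{thm:main}). For $\sigma\leq1/4$ we characterize
well-posedness completely (Theorem~\ref{thm:iff}).
\item We find the optimal constant in the exponential energy estimate
of~\cite{dgcs}, and show that generic coefficients attain it
(Theorem~\ref{thm:growth}).
\item For $\sigma=1/2$ and measurable coefficients, with $\mu_1=0$
allowed, we replace the condition $4\delta^2\geq\mu_2$ of~\cite{gg1} by
the optimal one (Theorem~\ref{thm:half}). We also give the unifying
statement asked for in~\cite[Remark~3.7]{gg1}.
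\end{itemize}

\head{Overview of the technique}
Approximated energies bound the error terms in absolute value, which
loses a constant factor. We use polar (Pr\"ufer) coordinates instead,
and regard $c$ as a function of the angle. To first order, the growth
during a half-turn is then a Fourier coefficient of $c$. At
$\delta=\delta_*$ the first order terms cancel, and we need the sign of
the second order term. This is the content of Lemma~\ref{lem:window}.

Several tools are borrowed. The sharp bound for Fourier coefficients
under a concave modulus goes back to Lebesgue~\cite{leb}, and is a case
of the Korneichuk--Stechkin lemma~\cite{kor}. The use of Baire's
theorem to excite infinitely many frequencies at once is
from~\cite{gg3}, and so is the observation that oscillations on
separate scales do not add up their moduli. Exciting frequencies on
shrinking intervals is the scheme of~\cite{dgcs}. The scalar
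Lemma~\ref{lem:switch} belongs to the classical theory of absolute
stability (see~\cite{levin,hm}), and we claim no novelty for it.
Cancellations in the energy errors were recently used in~\cite{gg50}
for a different purpose, namely to construct special rough coefficients
without derivative loss.

\head{Future extensions}
One borderline case is not completely settled here. It concerns moduli
other than powers when $\sigma\in(1/4,1/2)$ and $\delta$ is exactly the
threshold. There our necessary and our sufficient conditions differ by a
lower order term (see Remark~\ref{rmk:range}). We do not treat the
degenerate case with $\sigma<1/2$.

\head{Structure of the paper}
Section~\ref{sec:not} fixes the notation and recalls earlier theorems.
The results are stated in section~\ref{sec:main} and explained
informally in section~\ref{sec:heur}. Section~\ref{sec:up} contains the
estimates from above, and section~\ref{sec:down} the counterexamples.

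\section{Notation and previous results}\label{sec:not}

\head{Functional spaces}
We assume that $H$ has an orthonormal basis $\{e_i\}$ with
$Ae_i=\lambda_i^2e_i$, and that the set
$\Sigma:=\{\lambda_i\}\subseteq[0,+\infty)$ is unbounded. The symbol
$\lsS$ denotes the upper limit as $\lambda\to+\infty$ within $\Sigma$.
By the spectral theorem, the positive results extend to any $A$, with
$\Sigma$ the spectrum of $A^{1/2}$.

Given a function $\varphi\geq0$ and $r\in\re$, let $\G_{\varphi,r}$ be
the space of pairs of real sequences $(u,v)$ such that
\[
\|(u,v)\|_{\varphi,r}^2:=
\sum_i\left[(1+\lambda_i^2)u_i^2+v_i^2\right]e^{2r\varphi(\lambda_i)}<+\infty .
\]
For $r=0$ this is the energy space $D(A^{1/2})\times H$. For
$\varphi(x)=x^{1/s}$ it consists of Gevrey functions of order $s$ if
$r>0$, and of Gevrey ultradistributions if $r<0$.

A solution to (\ref{eq}) is a sequence of components, each solving
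\begin{equation}\label{ode}
u''+2\delta\lambda^{2\sigma}u'+\lambda^2c(t)u=0
\end{equation}
with $\lambda=\lambda_i$. We write $U(t):=(u(t),u'(t))$. The problem is
\emph{well-posed} if $U$ is continuous from $[0,+\infty)$ to the energy
space whenever $U(0)$ lies in that space. For solutions to (\ref{ode})
we set
\[
N(t):=\left(u'(t)^2+\lambda^2u(t)^2\right)^{1/2}.
\]
Well-posedness holds if, for each $T$, the ratio $N(t)/N(0)$ is bounded
uniformly for $t\in[0,T]$ and large $\lambda\in\Sigma$. Indeed,
Gronwall's lemma controls the low frequencies, and the series defining
$U$ then converges uniformly on $[0,T]$.

\head{Continuity moduli}
As in~\cite{gg1}, a \emph{continuity modulus} is a continuous
nondecreasing function $\omega$ on $[0,+\infty)$, vanishing only at
$0$, such that $\omega(x)/x$ is nonincreasing. Hence $\omega$ is
subadditive, and $\omega(px)\leq p\,\omega(x)$ for $p\geq1$. A function
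is \emph{$\omega$-continuous} if it satisfies the second condition in
(\ref{class}). We set $\ol:=\omega(1/\lambda)$.

Let $\CC=\CC(\mu_1,\mu_2,\omega)$ be the set of all
$c:[0,+\infty)\to\re$ satisfying (\ref{class}). It is a compact
metrizable space under locally uniform convergence.

For $k>0$, let
\begin{equation}\label{defB}
B(k):=\max_{\chi}\int_0^\pi\chi(\theta)\sin2\theta\,d\theta,
\end{equation}
where $\chi$ ranges over $\pi$-periodic functions with
$|\chi(x)-\chi(y)|\leq\omega(|x-y|/k)$. The maximum exists by Ascoli's
theorem. The \emph{resonance rate} at frequency $\lambda$ and level
$\mu$ is
\[
\kappa(\lambda,\mu):=\frac{\lambda}{2\pi\sqrt\mu}\,B(\lambda\sqrt\mu).
\]

Except in the proofs for $\sigma=1/2$, the letter $K$ and the symbol
$O(\cdot)$ stand for constants that depend only on $\mu_1,\mu_2$ and
may change from line to line. The meaning of ``$\lambda$ large'' may
depend also on $\omega,\delta,\sigma$.

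\begin{lemma}\label{lem:kappa}
For every continuity modulus the following hold.
\begin{enumerate}
\item $B(k)\leq\int_0^{\pi/2}\omega(s/k)\sin s\,ds$, with equality if
$\omega$ is concave.
\item $\kappa(\lambda,\mu)\leq\kappa(\lambda,\mu')\leq
(\mu/\mu')\,\kappa(\lambda,\mu)$ whenever $0<\mu'\leq\mu$.
\item $K^{-1}\lambda\ol\leq\kappa(\lambda,\mu)\leq K\lambda\ol$ for
$\mu\in[\mu_1/2,\mu_2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral in (\ref{defB}) equals
\[
\int_0^{\pi/4}\left[\chi(x)-\chi(-x)+\chi(\tfrac\pi2-x)-\chi(\tfrac\pi2+x)\right]\sin2x\,dx,
\]
which gives the bound in (1). Equality holds for
\[
\chi(\theta)=\tfrac12\operatorname{sign}(\sin2\theta)\,
\omega\left(\tfrac2k\dist(\theta,\tfrac\pi2\z)\right).
\]
This function is admissible if $\omega$ is concave. For two points where
it has the same sign, use subadditivity. For two points where it has
opposite signs, use that a zero lies between them and that
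$\omega(2a)+\omega(2b)\leq2\omega(a+b)$.

If $k'\leq k$, then $\omega(x/k)\leq\omega(x/k')\leq(k/k')\omega(x/k)$.
Hence $B(k)\leq B(k')\leq(k/k')B(k)$, which gives (2). Statement (3)
follows from (1) and the competitor $\frac12\omega(1/k)\sin2\theta$.
\end{proof}

In particular, for $\omega(x)=Mx^\alpha$ we have
\begin{equation}\label{kappa-holder}
\kappa(\lambda,\mu)=J_\alpha M\mu^{-(1+\alpha)/2}\lambda^{1-\alpha}.
\end{equation}

\head{Previous results}
The next two theorems are quoted for comparison only. Let
$\Lambda_\infty:=\limsup_{x\to0^+}\omega(x)/x^{1-2\sigma}$.

\begin{thmbibl}[{\cite[Theorems~3.1 and~3.2]{gg1}}]\label{thmA}
Problem (\ref{eq}) is well-posed if $\sigma\in[0,1/2]$, $c\in\CC$, and
$4\delta^2\mu_1>\Lambda_\infty^2+2\delta\Lambda_\infty$. It is also
well-posed if $\sigma=1/2$, $c$ is measurable with values in
$[0,\mu_2]$, and $4\delta^2\geq\mu_2$.
\end{thmbibl}

\begin{thmbibl}[{\cite[Theorem~3.10]{gg1}, \cite[Section~3]{gg3}}]\label{thmB}
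Let $\sigma\in(0,1/2)$. If $\omega(x)/x^{1-2\sigma}\to+\infty$ as
$x\to0^+$, the (DGCS)-phenomenon occurs for some
$c\in\CC(1/2,3/2,\omega)$. If $\omega(x)=Mx^{\alpha}$ with
$\alpha=1-2\sigma$, and (\ref{old-bad}) holds, it occurs for a residual
set of $c\in\CC$ (with respect to the uniform distance).
\end{thmbibl}

\section{Main results}\label{sec:main}

\subsection{Subcritical dissipation}

\begin{thm}[The threshold]\label{thm:main}
Let $\sigma\in(0,1/2)$ and $\delta>0$, let $\omega$ be any continuity
modulus, and set
\[
\delta_*:=\lsS\frac{\kappa(\lambda,\mu_1)}{\lambda^{2\sigma}}\in[0,+\infty].
\]
\begin{enumerate}
\item If $\delta>\delta_*$, problem (\ref{eq}) is well-posed for every
$c\in\CC$. Moreover, solutions with data in the energy space satisfy
$U(t)\in\G_{\varphi,rt}$ with $\varphi(x)=x^{2\sigma}$, for all $t>0$
and all $r<\delta-\delta_*$.
\item If $\delta<\delta_*$, and $\varphi,\psi\geq0$ are
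$o(x\,\omega(1/x))$ as $x\to+\infty$, then there are $c\in\CC$ and a
solution such that
\[
U(0)\in\G_{\varphi,r}\quad\forall r>0,
\qquad
U(t)\notin\G_{\psi,-R}\quad\forall R>0,\ \forall t>0.
\]
\end{enumerate}
\end{thm}

\begin{thm}[H\"older coefficients, threshold included]\label{thm:holder}
Let $\sigma\in(0,1/2)$, $\delta>0$, $\alpha=1-2\sigma$, and
$\omega(x)=Mx^\alpha$. Then $\delta_*$ is given by
(\ref{dstar-holder}), and problem (\ref{eq}) is well-posed for every
$c\in\CC$ if and only if $\delta\geq\delta_*$.

In that case there is $\eta_0>0$ such that, for large $\lambda$, all
$c\in\CC$ and all $t\geq0$,
\begin{equation}\label{holder-est}
N(t)\leq KN(0)\exp\left(-\left[(\delta-\delta_*)\lambda^{2\sigma}
+\eta_0\lambda^{4\sigma-1}\right]t\right).
\end{equation}
\end{thm}

Thus for $\sigma>1/4$ some smoothing, of Gevrey order
$(4\sigma-1)^{-1}$, survives at the threshold. Lemma~\ref{lem:block}
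shows that the exponent $4\sigma-1$ in (\ref{holder-est}) cannot be
increased.

For general moduli we can also look at finer scales than
$\lambda^{2\sigma}$.

\begin{thm}[Necessary and sufficient conditions]\label{thm:iff}
Let $\sigma\in[0,1/2)$ and $\delta>0$, let $\omega$ be any continuity
modulus, and set
$\Phi(\lambda):=\kappa(\lambda,\mu_1)-\delta\lambda^{2\sigma}$. There
is $L=L(\mu_1,\mu_2)$ with the following properties.
\begin{enumerate}
\item If $\lsS[\Phi(\lambda)+L\lambda\ol^2]<+\infty$, problem
(\ref{eq}) is well-posed for every $c\in\CC$.
\item If $\lsS[\Phi(\lambda)-L\lambda\ol^2]=+\infty$, it is not
well-posed for some $c\in\CC$.
\item If $\sigma\leq1/4$, it is well-posed for every $c\in\CC$ if and
only if $\lsS\Phi(\lambda)<+\infty$.
\end{enumerate}
\end{thm}

\begin{rmk}
Let $\alpha=1-2\sigma\in(0,1)$. Lemma~\ref{lem:kappa} gives
$\delta_*\leq J_\alpha\Lambda_\infty\mu_1^{-(1+\alpha)/2}$ for every
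modulus. Moreover $J_\alpha\leq1/(2\pi)$, because $J_\alpha$ is convex
in $\alpha$ and $J_0=J_1=1/(2\pi)$. The first condition of
Theorem~\ref{thmA} reads
$\delta>\Lambda_\infty(1+\sqrt{1+4\mu_1})/(4\mu_1)$. So, when
$0<\Lambda_\infty<+\infty$, it asks for more than $\pi$ times the
necessary damping.

For $\sigma=0$, statement (3) of Theorem~\ref{thm:iff} gives back the
classical result for Lipschitz coefficients, without the smallness
assumption required by Theorem~\ref{thmA}.
\end{rmk}

\begin{rmk}\label{rmk:range}
The criterion in statement (3) is false for every $\sigma\in(1/4,1/2)$.
Let $\alpha=1-2\sigma$, take $\omega(x)=Mx^\alpha+x^\beta$ with
$2\alpha<\beta<1$, and let $\delta=\delta_*$. Then $\Phi(\lambda)$ is a
positive multiple of $\lambda^{1-\beta}$, hence unbounded. Yet the
concave case of Proposition~\ref{prop:up} adds a negative term of order
$\lambda^{1-2\alpha}$ to the growth rate, so the problem is well-posed.
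\end{rmk}

\subsection{Exact growth rates}

The next result also covers the non-dissipative equation. Set
\[
\Gamma(\lambda,c,t):=\int_0^t\kappa(\lambda,c(s))\,ds-\delta\lambda^{2\sigma}t.
\]

\begin{thm}\label{thm:growth}
Let $\sigma\in[0,1/2)$ and $\delta\geq0$, and assume that
$\lambda\ol\to+\infty$ as $\lambda\to+\infty$.
\begin{enumerate}
\item For every $c\in\CC$, all solutions to (\ref{ode}) satisfy
\[
N(t)\leq N(0)\exp\left(\Gamma(\lambda,c,t)+o(\lambda\ol)\right)
\qquad\text{as }\lambda\to+\infty.
\]
\item Let $\Sigma'\subseteq(0,+\infty)$ be unbounded. For every $c$ in
a residual subset of $\CC$ there is a sequence $\lambda_n\to+\infty$ in
$\Sigma'$ along which the solution with $u(0)=0$, $u'(0)=1$ satisfies
\[
N(t)\geq\exp\left(\Gamma(\lambda,c,t)-o(\lambda\ol)\right).
\]
\end{enumerate}
Both remainders are uniform on bounded time intervals.
\end{thm}

For example, take $\delta=0$ and $\omega(x)=Mx^\alpha$. By time $t$, the
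radius of Gevrey regularity of order $(1-\alpha)^{-1}$ decreases by at
most $J_\alpha M\int_0^tc(s)^{-(1+\alpha)/2}ds$, and for generic $c$
this bound is attained.

\subsection{The limit case $\sigma=1/2$}

For $0\leq m_1<m_2$ and $0<\delta<\sqrt{m_2}$, let
\[
G(\delta,m_1,m_2):=\int_0^{+\infty}
\left(\frac{v}{v^2+2\delta v+m_1}-\frac{v}{v^2-2\delta v+m_2}\right)dv.
\]
This function is continuous and strictly decreasing in $\delta$. It
tends to $\frac12\log(m_2/m_1)\in(0,+\infty]$ as $\delta\to0$, and to
$-\infty$ as $m_2-\delta^2\to0$. We call $\Delta(m_1,m_2)$ its unique
zero in $\delta$.

\begin{thm}[Measurable coefficients]\label{thm:half}
Let $\sigma=1/2$, $\delta>0$, and $0\leq\mu_1<\mu_2$.
\begin{enumerate}
\item If $\delta\geq\Delta(\mu_1,\mu_2)$, problem (\ref{eq}) is
well-posed for every measurable $c$ with values in $[\mu_1,\mu_2]$.
\item If $\delta<\Delta(\mu_1,\mu_2)$, and $\varphi,\psi\geq0$ are
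$o(x)$ as $x\to+\infty$, then there are such a coefficient and a
solution with
\[
U(0)\in\G_{\varphi,r}\quad\forall r>0,
\qquad
\limsup_{t\to0^+}\|U(t)\|_{\psi,-R}=+\infty\quad\forall R>0.
\]
\item Let $c$ be measurable with values in $[\mu_1,\mu_2]$, and let
$\int_0^\tau c>0$. Whatever $\delta$ is, solutions with data in the
energy space are analytic for $t\geq\tau$, that is,
$U(t)\in\G_{\varphi,r}$ with $\varphi(x)=x$ and some $r>0$. If in
addition $m_1\leq c\leq m_2$ in $[0,\tau]$, with
$\delta\geq\Delta(m_1,m_2)$, then the problem is well-posed.
\end{enumerate}
\end{thm}

\begin{rmk}
Computing the integral gives $\Delta(0,\mu_2)=\zeta\sqrt{\mu_2}$, where
\[
\log\frac1{2\zeta}=\frac{\zeta}{\sqrt{1-\zeta^2}}\left(\frac\pi2+\arcsin\zeta\right),
\qquad\zeta\approx0.2865.
\]
Theorem~\ref{thmA} has $1/2$ in place of $\zeta$. On the other hand,
$\Delta(m_1,m_2)\to0$ when $m_1$ and $m_2$ tend to the same positive
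number. Hence statement (3) covers every $\delta>0$ as soon as $c$ is
continuous and positive at $t=0$. The two conditions that
Theorem~\ref{thmA} gives for $\sigma=1/2$ are thus instances of the
single condition $\delta\geq\Delta$.
\end{rmk}

\section{Heuristics}\label{sec:heur}

This section is not used in the proofs. Suppose that $\sigma<1/2$ and
that $c$ stays close to a level $\mu$. A solution of (\ref{ode})
performs a half-turn in the phase plane in time about
$\pi/(\lambda\sqrt\mu)$. Damping aside, the logarithm of its amplitude
changes meanwhile by about $-\frac1{2\mu}\int_0^\pi c\sin2\theta\,d\theta$,
where $\theta$ is the angle. Maximizing over $c$ gives the rate
$\kappa(\lambda,\mu)$, which is largest for $\mu=\mu_1$ and has to be
compared with $\delta\lambda^{2\sigma}$.

When the two rates agree, terms of order $\lambda\ol^2$ decide. A
coefficient that oscillates with amplitude of order $\ol$, and stays
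above $\mu_1$, has its mean above $\mu_1$ by a comparable amount. This
lowers the rate by a multiple of $\lambda\ol^2$. The linearization error
has the same size, so an exact computation is needed to see which effect
wins.

For $\sigma=1/2$ the oscillations of $c$ must be of order one. A fixed
measurable function cannot oscillate that much at infinitely many
frequencies on a fixed portion of time. This is why the pathology
concentrates at $t=0$.

\section{Proofs of well-posedness and regularity results}\label{sec:up}

\subsection{Subcritical dissipation}

Let $\sigma<1/2$ and $d:=\delta\lambda^{2\sigma}$. We always take
$\lambda$ so large that $(d/\lambda)^2\leq\mu_1/2$. The function
$w:=e^{dt}u$ solves
\begin{equation}\label{weq}
w''+\lambda^2a(t)w=0,\qquad a:=c-(d/\lambda)^2\in[\mu_1/2,\mu_2],
\end{equation}
and $e^{dt}N$ is comparable with $(w'^2+\lambda^2w^2)^{1/2}$ up to a
factor $K$.

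Given $m\in[\mu_1,\mu_2]$, we set
\begin{equation}\label{muk}
\mu:=m-(d/\lambda)^2,\qquad k:=\lambda\sqrt\mu,\qquad g:=(c-m)/\mu,
\end{equation}
so that $\lambda^2a=k^2(1+g)$. In the coordinates $kw=\rho\sin\theta$,
$w'=\rho\cos\theta$, equation (\ref{weq}) becomes
\begin{equation}\label{prufer}
\theta'=k(1+g\sin^2\theta),\qquad(\log\rho)'=-kg\sin\theta\cos\theta .
\end{equation}

The next lemma compares growth and elapsed time during a quarter-turn.

\begin{lemma}\label{lem:window}
For every $Q>0$ there is $\eta\in(0,1]$ with the following property.
Let $\omega$ be a concave continuity modulus with
$\ep:=\omega(\pi/2)\leq\eta$, and let
$I:=\int_0^{\pi/2}\omega(s)\sin s\,ds$. Let $g:[-\pi/4,\pi/4]\to[0,Q]$
be $\omega$-continuous, and let $W(x)$ be $\cos^2x$ or $\sin^2x$. Then
\begin{equation}\label{window}
\left|\int_{-\pi/4}^{\pi/4}\frac{g\sin x\cos x}{1+gW}\,dx\right|
\leq(1-\eta\ep)\frac I{2\pi}\int_{-\pi/4}^{\pi/4}\frac{dx}{1+gW}.
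\end{equation}
\end{lemma}

\begin{proof}
By reflection we may drop the absolute value. Let $\av{\cdot}$ denote
the mean over $[0,\pi/4]$. On this interval we set
\[
p_\pm:=\frac1{1+g(\pm x)W},\qquad
D:=\frac{g(x)-g(-x)}\ep,\qquad
S:=\frac{g(x)+g(-x)}\ep,
\]
\[
F:=\frac{\omega(2x)\sin2x}\ep,\qquad z:=\frac{\omega(2x)}\ep-D\geq0 .
\]
The function $F$ is nondecreasing, $0\leq F\leq1$, and
$\av F=2I/(\pi\ep)\geq4/\pi^2$ because $\omega(s)\geq2\ep s/\pi$ on
$[0,\pi/2]$. Since $g(x)p_+-g(-x)p_-=\ep Dp_+p_-$, the claim is
\begin{equation}\label{window2}
\av{Dp_+p_-\sin2x}\leq(1-\eta\ep)\,\tfrac12\av F\av{p_++p_-}.
\end{equation}

\head{Constant levels}
Let $b:=\av{\cos^2x}=\frac12+\frac1\pi<1$ and $q:=(1-b)/(1+Q)^2$. For
$y\in[0,Q]$ and $P:=1/(1+yW)$ we claim that
\begin{equation}\label{const}
\av{FP^2}\leq(1-qy)\av F\av P.
\end{equation}
If $W=\cos^2x\geq1/2$, then $P^2\leq1/(1+y)$, while Jensen's inequality
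gives $\av P\geq1/(1+by)$. It remains to note that
$(1+by)/(1+y)\leq1-qy$. If $W=\sin^2x$, then $P^2$ is nonincreasing, so
Chebyshev's integral inequality gives $\av{FP^2}\leq\av F\av{P^2}$.
Moreover
\[
\av{P^2}=\av P-y\av{WP^2}\leq\av P-qy\leq(1-qy)\av P.
\]
This proves (\ref{const}). Both sides of (\ref{const}) agree at $y=0$,
and comparing their derivatives there we find
\begin{equation}\label{deriv}
\av{W(F-\tfrac12\av F)}\geq\tfrac12q\av F\geq2q/\pi^2 .
\end{equation}

\head{Coefficients away from the lower bound}
Let $y:=\min g$. Then $y\leq g\leq y+\ep$, so
$P/(1+\ep)\leq p_\pm\leq P$. By (\ref{const}), the left-hand side of
(\ref{window2}) is at most
\[
\av{FP^2}\leq(1-qy)(1+\ep)\,\tfrac12\av F\av{p_++p_-}.
\]
If $y\geq2\ep/q$, this gives (\ref{window2}) even with $\eta=1$.

\head{Coefficients near the lower bound}
Suppose that the lemma is false. Then (\ref{window2}) fails with
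$\eta=1/n$ for some $\omega_n$ and $g_n$ with $\ep_n\leq1/n$, and we may
assume that $W$ does not depend on $n$. By the previous step
$g_n\leq(1+2/q)\ep_n$. Hence $S_n$ is uniformly bounded, and
$p_\pm=1-g_n(\pm x)W+O(\ep_n^2)$, with constants depending only on $Q$.
The failure of (\ref{window2}) yields
\begin{align*}
-\frac{\ep_n}n&<\av{F_np_+p_-}-\tfrac12\av{F_n}\av{p_++p_-}-\av{z_np_+p_-\sin2x}\\
&=-\ep_n\av{WS_n(F_n-\tfrac12\av{F_n})}+O(\ep_n^2)-\av{z_np_+p_-\sin2x}.
\end{align*}
It follows that $\av{z_n\sin2x}\to0$ and that
\begin{equation}\label{contra}
\limsup_{n\to+\infty}\av{WS_n(F_n-\tfrac12\av{F_n})}\leq0.
\end{equation}
Along a subsequence, $z_n\to0$ on a set $Z\subseteq(0,\pi/4)$ of full
measure.

We show that $S_n$ is asymptotically constant. Let $0<x<y<\pi/4$. Both
$g_n(x)-g_n(-y)$ and $g_n(y)-g_n(-x)$ are at most $\omega_n(x+y)$.
Therefore
\begin{align*}
|S_n(x)-S_n(y)|&\leq z_n(x)+z_n(y)
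+\frac{2\omega_n(x+y)-\omega_n(2x)-\omega_n(2y)}{\ep_n}\\
&\leq z_n(x)+z_n(y)+(y-x)\frac{\omega_n'(2x)-\omega_n'(2y)}{\ep_n},
\end{align*}
where $\omega_n'$ is the right derivative and we used concavity. Given
$x<y$ in $Z$ and $h>0$, we add these inequalities along a partition of
$[x,y]$ with points in $Z$ and mesh at most $h$. Since
$0\leq\omega_n'(2y)\leq\omega_n'(2x)\leq\ep_n/(2x)$, we get
$\limsup_n|S_n(x)-S_n(y)|\leq h/(2x)$. As $h$ is arbitrary,
$S_n(x)-S_n(y)\to0$ for all $x,y\in Z$.

Now fix $y\in Z$ with $y\geq\pi/8$. Since $g_n\geq0$, we have
\[
S_n(y)\geq D_n(y)\geq\tfrac12-z_n(y).
\]
By dominated convergence and (\ref{deriv}),
\[
\av{WS_n(F_n-\tfrac12\av{F_n})}
=S_n(y)\av{W(F_n-\tfrac12\av{F_n})}+o(1)\geq\frac q{\pi^2}-o(1).
\]
This contradicts (\ref{contra}).
\end{proof}

\begin{prop}\label{prop:up}
Let $\lambda$ be large and $m\in[\mu_1,\mu_2]$. Let $c\in\CC$ satisfy
$c\geq m$ in $[s,t]$. Then every solution to (\ref{ode}) satisfies
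$N(t)\leq KN(s)e^{X(t-s)}$, where
\begin{equation}\label{X}
X:=\kappa(\lambda,m)\left[1+K\ol+K(d/\lambda)^2\right]-d .
\end{equation}
If $\omega$ is concave, the term $+K\ol$ can be replaced by $-\eta\ol$,
for some $\eta=\eta(\mu_1,\mu_2)>0$.
\end{prop}

\begin{proof}
We use the notation (\ref{muk}). By Lemma~\ref{lem:kappa},
\[
\kappa(\lambda,\mu)\leq\left[1+K(d/\lambda)^2\right]\kappa(\lambda,m).
\]
So it is enough to show that, up to a bounded factor, the amplitude of a
nontrivial solution $w$ of (\ref{weq}) grows at most at the exponential
rate $(1+K\ol)\kappa(\lambda,\mu)$, or $(1-\eta\ol)\kappa(\lambda,\mu)$
in the concave case.

\head{Concave moduli}
In $[s,t]$ we have $0\leq g\leq Q:=2\mu_2/\mu_1$, hence $\theta'\geq k$
by (\ref{prufer}). As a function of $\theta$, the coefficient $g$ has
therefore the concave modulus $\omega(x/k)/\mu$. For this modulus the
quantities of Lemma~\ref{lem:window} are $I=B(k)/\mu$ and
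$\ep=\omega(\pi/(2k))/\mu$, and $\ep$ is comparable with $\ol$.

Consider a time interval in which $x:=\theta-j\pi/2$ runs over
$[-\pi/4,\pi/4]$, for some $j\in\z$. There $\sin^2\theta=W(x)$, with
$W$ depending on the parity of $j$. By (\ref{prufer}), the increment of
$\log\rho$ is, up to sign, the integral on the left of (\ref{window}).
The integral on the right is $k$ times the length of the time interval.
Since $kI/(2\pi)=\kappa(\lambda,\mu)$, the increment is at most
$(1-\eta\ep)\kappa(\lambda,\mu)$ times this length. We add over $j$. The
incomplete quarter-turns at the two ends contribute at most $\pi Q/2$,
and the claim follows.

\head{General moduli}
Let $b(\tau):=\lambda\int_\tau^{\tau+1/\lambda}a$, and set
$\ell:=\log b$ and $e:=(a-b)/b$. Then $e=O(\ol)$ and
$\ell'=O(\lambda\ol)$. In this part of the proof we define $\rho$ and
$\theta$ by
\[
\lambda b^{1/4}w=\rho\sin\theta,\qquad b^{-1/4}w'=\rho\cos\theta .
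\]
A direct computation gives
\begin{align*}
\theta'&=\lambda\sqrt b\,(1+e\sin^2\theta)+\tfrac14\ell'\sin2\theta
=\lambda\sqrt a\,(1+O(\ol)),\\
(\log\rho)'&=-\tfrac14\ell'\cos2\theta-\tfrac12\lambda\sqrt b\,e\sin2\theta .
\end{align*}
Since $\log a=\ell+e+O(\ol^2)$, it follows that
\[
\left(\log\rho+\tfrac14\ell\cos2\theta\right)'
=-\tfrac12(\log a)\,\theta'\sin2\theta+O(\lambda\ol^2).
\]
Let $f$ denote $\log a$ as a function of $\theta$. Then
\begin{equation}\label{fourier}
\log\frac{\rho(t)}{\rho(s)}\leq
-\frac12\int_{\theta(s)}^{\theta(t)}f(\theta)\sin2\theta\,d\theta
+K+K\lambda\ol^2(t-s).
\end{equation}

We now use the Kantorovich--Rubinstein theorem~\cite[Theorems~1.3
and~1.14]{vil}. It states that, for two probability measures on a
compact metric space, the minimum of the integral of the distance over
all couplings is attained, and equals the supremum over $1$-Lipschitz
functions of the difference of their integrals. We apply it to
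$\re/\pi\z$, with distance $\omega(\dist(x,y)/k)$, and to the measures
$(\sin2\theta)_\pm\,d\theta$. The supremum is $B(k)$.

We lift an optimal coupling to a probability measure $\gamma_0$ on the
pairs $(x,y)$ with $x\in[0,\pi)$ and $|x-y|\leq\pi/2$, and we let
$\gamma_j$ be its translate by $(j\pi,j\pi)$. Then
$\int\omega(|x-y|/k)\,d\gamma_j=B(k)$, and the marginals of
$\sum_j\gamma_j$ are $(\sin2\theta)_\pm\,d\theta$ on the whole line. As
$f$ is bounded,
\begin{equation}\label{coupling}
-\int_{\theta(s)}^{\theta(t)}f\sin2\theta\,d\theta
\leq K+\sum_j\int\left[f(y)-f(x)\right]d\gamma_j,
\end{equation}
where the sum is over those $j$ for which
$I_j:=[j\pi-\pi/2,\,j\pi+3\pi/2]$ is contained in
$[\theta(s),\theta(t)]$.

Let $a_j\geq\mu$ be the value of $a$ when $\theta=j\pi$. The angle
crosses $I_j$ in time $O(1/\lambda)$, and meanwhile
$a=a_j(1+O(\ol))$. Two angles $x,y\in I_j$ are therefore reached at
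times that differ by at most $(1+K\ol)|x-y|/k$. This gives
\[
|f(y)-f(x)|\leq(1+K\ol)\,\omega(|x-y|/k)/a_j .
\]
The time needed to go from $j\pi$ to $(j+1)\pi$ is
$\tau_j=\pi(1+O(\ol))/(\lambda\sqrt{a_j})$. Hence
\[
\frac12\int\left[f(y)-f(x)\right]d\gamma_j
\leq(1+K\ol)\frac{B(k)}{2a_j}
\leq(1+K\ol)\,\kappa(\lambda,\mu)\,\tau_j .
\]
We insert this in (\ref{coupling}) and (\ref{fourier}). Since
$\sum\tau_j\leq t-s$ and $\lambda\ol^2\leq K\ol\kappa(\lambda,\mu)$, the
proof is complete.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}, statement (1)}
Take $m=\mu_1$ in Proposition~\ref{prop:up}. The bracket in (\ref{X})
tends to $1$. Hence, for any $r<\delta-\delta_*$, we have
$X\leq-r\lambda^{2\sigma}$ for large $\lambda\in\Sigma$. Both
conclusions follow.\qed

\subsubsection*{Proof of Theorem~\ref{thm:holder}}
By (\ref{kappa-holder}), $\kappa(\lambda,\mu_1)=\delta_*\lambda^{2\sigma}$
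with $\delta_*$ as in (\ref{dstar-holder}). Moreover
$\ol=M\lambda^{2\sigma-1}$ and $(d/\lambda)^2=o(\ol)$. The concave case
of Proposition~\ref{prop:up} gives, for large $\lambda$,
\[
X\leq(\delta_*-\delta)\lambda^{2\sigma}-\tfrac12\eta M\delta_*\lambda^{4\sigma-1}.
\]
This proves (\ref{holder-est}), and hence well-posedness for
$\delta\geq\delta_*$. The converse is statement (2) of
Theorem~\ref{thm:main}, which is proved in section~\ref{sec:down}.\qed

\subsubsection*{Proof of Theorem~\ref{thm:iff}, statement (1)}
Take $m=\mu_1$ and $\lambda$ large. If $\kappa(\lambda,\mu_1)\leq d/2$,
then $X\leq0$. Otherwise $d/\lambda\leq K\ol$, and therefore
$X\leq\Phi(\lambda)+K\lambda\ol^2$. So $X$ is bounded from above for
large $\lambda\in\Sigma$, provided that $L\geq K$.\qed

\subsubsection*{Proof of Theorem~\ref{thm:growth}, statement (1)}
Fix $T$ and $\xi>0$. Divide $[0,T]$ into $n$ intervals on each of which
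$\max c\leq(1+\xi)\min c$, and apply Proposition~\ref{prop:up} on each
of them with $m=\min c$. By Lemma~\ref{lem:kappa}, for $t\leq T$,
\[
\log\frac{N(t)}{N(0)}\leq n\log K
+(1+\xi)(1+o(1))\int_0^t\kappa(\lambda,c(s))\,ds-dt .
\]
The claim follows because $\kappa=O(\lambda\ol)$, $\lambda\ol\to+\infty$,
and $\xi$ is arbitrary.\qed

\subsection{The limit case $\sigma=1/2$}

Here $C$ denotes constants that depend on $\delta,\mu_1,\mu_2$. The
change of variable $t\mapsto\lambda t$ reduces (\ref{ode}) to the case
$\lambda=1$.

\begin{lemma}\label{lem:switch}
Let $u$ be a nontrivial solution to $u''+2\delta u'+cu=0$, where $c$ is
measurable with values in $[\mu_1,\mu_2]$ and $\delta^2<\mu_2$.
\begin{enumerate}
\item If $u$ does not change sign in $[a,b]$, then $N(b)\leq CN(a)$.
\item If $a<b$ are consecutive zeros of $u$, then
$N(b)\leq e^{G(\delta,\mu_1,\mu_2)}N(a)$. Equality holds if $c=\mu_1$
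where $uu'>0$ and $c=\mu_2$ where $uu'<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u\geq0$ in $[a,b]$. Then $u'+2\delta u$ is nonincreasing,
which implies
\[
u\leq\max\left\{u(a),\ u(a)+u'(a)/(2\delta)\right\}.
\]
Solving $u''+2\delta u'=-cu$ for $u'$ gives
$|u'|\leq|u'(a)|+\mu_2\max u/(2\delta)$. This proves (1).

Between consecutive zeros, $v:=u'/u$ goes from $+\infty$ to $-\infty$
and solves $v'=-(v^2+2\delta v+c)$. Let $m(v):=\mu_1$ for $v>0$ and
$m(v):=\mu_2$ for $v<0$, and set
\[
\Psi(v):=\int_0^v\frac{y\,dy}{y^2+2\delta y+m(y)},
\qquad V:=\log|u|+\Psi(v).
\]
The function $V$ is locally Lipschitz in $(a,b)$. Its derivative
vanishes almost everywhere on $\{v=0\}$, and almost everywhere else
\[
V'=\frac{v\,(m(v)-c)}{v^2+2\delta v+m(v)}\leq0,
\]
with equality for the coefficient described in (2). Now
$V=\log|u'|+\Psi(v)-\log|v|$. The function $\Psi(v)-\log|v|$ has finite
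limits at $+\infty$ and at $-\infty$, and their difference is
$G(\delta,\mu_1,\mu_2)$. Comparing the limits of $V$ at $a$ and $b$
proves (2).
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:half}, statements (1) and (3)}
Let $\delta\geq\Delta(\mu_1,\mu_2)$. If $\delta^2\geq\mu_2$, we replace
$\mu_2$ by a number slightly larger than $\delta^2$, for which $G<0$. So
we may assume that $\delta^2<\mu_2$ and $G\leq0$. By
Lemma~\ref{lem:switch}, $N$ does not increase from one zero of $u$ to
the next, and it grows at most by a factor $C$ before the first zero and
after the last one in $[0,t]$. Hence $N(t)\leq CN(0)$ for all $t$ and
all $\lambda>0$. This proves (1).

For (3), fix $T\geq\tau$ and $\gamma\in C^1([0,T])$ with values in
$[0,\mu_2]$. We use the approximated energy of~\cite{gg1},
\[
E:=(u'+\delta\lambda u)^2+\delta^2\lambda^2u^2+\lambda^2\gamma u^2,
\]
which is comparable with $N^2$. For some $r=r(\delta,\mu_2)>0$,
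\begin{align*}
E'&=-2\delta\lambda\left(u'^2+c\lambda^2u^2\right)
-2\lambda^2(c-\gamma)uu'+\lambda^2\gamma'u^2\\
&\leq\left(-4r\lambda c+C\lambda|c-\gamma|+C|\gamma'|\right)E .
\end{align*}
We choose $\gamma$, independently of $\lambda$, so that
$C\int_0^T|c-\gamma|\leq2r\int_0^\tau c$. Then
\[
N(t)\leq C_\gamma N(0)\exp\left(-r\lambda\int_0^tc\right)
\qquad\forall t\in[\tau,T],
\]
which gives analyticity. Under the additional assumption, the proof of
(1) provides a uniform bound in $[0,\tau]$ as well, and well-posedness
follows.\qed

\section{The (DGCS)-phenomenon}\label{sec:down}

We first construct a perturbation of a constant coefficient that makes
one frequency grow at almost the rate $\kappa$. It is defined as a
function of the angle of the solution, so that it stays in phase with
it.

\begin{lemma}\label{lem:block}
Let $\sigma<1/2$, let $\lambda$ be large, and let $m\in[\mu_1,\mu_2]$
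and $\beta\in[1/2,1]$. Let an interval $[t',t'']$ and a nonzero Cauchy
datum at $t'$ be given. Then there is a $\beta\omega$-continuous
function $h:\re\to[0,K\ol]$, vanishing outside $(t',t'')$, such that the
solution to (\ref{ode}) with $c=m+h$ satisfies
\[
N(t)\geq K^{-1}N(t')\exp\left(\left[\beta(1-K\ol)\kappa(\lambda,m)-d\right](t-t')\right)
\qquad\forall t\in[t',t''].
\]
\end{lemma}

\begin{proof}
Let $\mu$ and $k$ be as in (\ref{muk}), and let
$\ep:=\omega(\pi/(2k))/\mu$. Let $\chi$ be a maximizer in (\ref{defB}),
and let $\theta_0$ be a maximum point of $\chi$. We set
\[
g(\theta):=\frac{\beta}{(1+\ep)\mu}\left[\chi(\theta_0)-\chi(\theta)\right]\in[0,\ep].
\]
With this $g$, the first equation in (\ref{prufer}) is separable, and
$k\leq\theta'\leq(1+\ep)k$. Solving (\ref{prufer}) produces a solution
to (\ref{weq}) with $c=m+h$, where $h(t):=\mu g(\theta(t))$. This
function vanishes when $\theta\in\theta_0+\pi\z$, and
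\[
|h(t)-h(s)|\leq\frac\beta{1+\ep}\,\omega\left((1+\ep)|t-s|\right)
\leq\beta\omega(|t-s|).
\]
Each half-turn takes time at most $\pi/k$. By Lemma~\ref{lem:kappa}, it
increases $\log\rho$ by
\[
-\int_0^\pi\frac{g\sin\theta\cos\theta}{1+g\sin^2\theta}\,d\theta
=\frac{\beta B(k)}{2(1+\ep)\mu}+O(\ep^2)
\geq\beta(1-K\ol)\,\kappa(\lambda,m)\,\frac\pi k .
\]

Starting from the given datum, we keep $h=0$ until
$\theta\in\theta_0+\pi\z$. We then run the construction above for as
many complete half-turns as fit before $t''$, and afterwards we set
$h=0$ again. If no half-turn fits, $h\equiv0$. The resulting function is
still $\beta\omega$-continuous. The two waiting intervals last at most
$\pi/k$ each, and $\rho$ is constant in them. Within a half-turn,
$\log\rho$ varies by $O(\ep)$. The estimate follows.
\end{proof}

Nonnegative functions with disjoint interiors of supports have a sum
equal to their supremum. So a sum of such blocks, placed in
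non-overlapping intervals, is again $\beta\omega$-continuous.

\subsubsection*{Proof of Theorem~\ref{thm:growth}, statement (2)}
Let $\mathcal O_n$ be the set of $c\in\CC$ for which there is
$\lambda\in\Sigma'$, with $\lambda\geq n$, such that the solution with
$u(0)=0$, $u'(0)=1$ satisfies
\[
\log N(t)>\Gamma(\lambda,c,t)-\lambda\ol/n\qquad\forall t\in[0,n].
\]
Every $c\in\bigcap_n\mathcal O_n$ has the required property. Each
$\mathcal O_n$ is open, by continuous dependence and statement (2) of
Lemma~\ref{lem:kappa}. It remains to prove that $\mathcal O_n$ is dense.
Given $\bar c\in\CC$, we choose in this order a small $\xi\in(0,1/2)$, a
small $\tau>0$, and a large $\lambda\in\Sigma'$.

\head{Definition of the coefficient}
The function
\[
c_1(t):=\xi\mu_1+\frac{1-\xi}\xi\int_t^{t+\xi}\bar c(s)\,ds
\]
is $(1-\xi)\omega$-continuous and Lipschitz continuous with constant
$L_1:=\omega(\xi)/\xi$. Its values lie in
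$[\mu_1,\mu_2-\xi(\mu_2-\mu_1)]$.

Let $p(t)$ be the continuous function that equals $j\tau$ on each
\emph{plateau} $[j\tau,(j+1-\xi)\tau]$, for $j=0,1,\dots$, and is affine
between consecutive plateaus. Then $c_0:=c_1\circ p$ is constant on each
plateau, it has Lipschitz constant at most $L_1/\xi$, and
$|c_0-c_1|\leq L_1\tau$.

We apply Lemma~\ref{lem:block}, with $\beta=1-\xi$, to the plateaus that
meet $[0,n]$, one after the other. Each time we use the datum reached by
the solution constructed so far. Let $h$ be the sum of the blocks, and
let $c:=c_0+h$. Then
\[
|c-\bar c|\leq\omega(\xi)+\xi\mu_2+L_1\tau+K\ol,
\]
which is as small as we like.

\head{Admissibility of the coefficient}
For large $\lambda$ we have $\mu_1\leq c\leq\mu_2$. Since
$\omega(x)/x\to+\infty$ as $x\to0^+$, there is $x_0>0$, independent of
$\tau$ and $\lambda$, such that $L_1x/\xi\leq\xi\omega(x)$ for
$x\leq x_0$. Let $x:=|t-s|$. If $x\leq x_0$, then
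\[
|c(t)-c(s)|\leq\xi\omega(x)+(1-\xi)\omega(x)=\omega(x).
\]
If $x\geq x_0$, then
\[
|c(t)-c(s)|\leq(1-\xi)\omega(x)+2L_1\tau+K\ol\leq\omega(x),
\]
provided that $2L_1\tau+K\ol\leq\xi\omega(x_0)$. Hence $c\in\CC$.

\head{Growth of the solution}
Between plateaus $c=c_0$. There the energy $w'^2+\lambda^2aw^2$ of
(\ref{weq}) has logarithmic derivative bounded by
$|a'|/a\leq2L_1/(\xi\mu_1)$. The number of plateaus that meet $[0,n]$
does not depend on $\lambda$. Let $\Pi_t$ be the part of $[0,t]$ covered
by plateaus. For $t\leq n$ we obtain
\[
\log N(t)\geq(1-\xi)(1-K\ol)\int_{\Pi_t}\kappa(\lambda,c_0(s))\,ds-dt-C_0,
\]
with $C_0$ independent of $\lambda$. The set $[0,t]\setminus\Pi_t$ has
measure at most $\xi t$, and $\kappa(\lambda,c_0)\geq\kappa(\lambda,c)$.
Therefore
\[
\log N(t)\geq\Gamma(\lambda,c,t)-Kn(\xi+\ol)\lambda\ol-C_0 .
\]
If $Kn\xi<1/(2n)$ and $\lambda$ is large, this shows that
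$c\in\mathcal O_n$.\qed

\subsubsection*{Proof of Theorem~\ref{thm:main}, statement (2)}
Since $\delta_*>0$ and $\sigma>0$, the nondecreasing function
$\lambda\ol$ tends to $+\infty$. Since $\delta<\delta_*$, there are
$\xi>0$ and an unbounded set $\Sigma'\subseteq\Sigma$ on which
$\delta\lambda^{2\sigma}\leq(1-3\xi)\kappa(\lambda,\mu_1)$. Choose
$\mu_2'\in(\mu_1,\mu_2]$ with $\mu_1/\mu_2'\geq1-\xi$. By
Lemma~\ref{lem:kappa}, every $c\in\CC(\mu_1,\mu_2',\omega)$ satisfies
\[
\Gamma(\lambda,c,t)\geq2\xi t\,\kappa(\lambda,\mu_1)\qquad\forall\lambda\in\Sigma'.
\]

By Theorem~\ref{thm:growth} and Baire's theorem, we find such a $c$, an
increasing sequence $\lambda_n\to+\infty$ in $\Sigma'$, and solutions
$u_n$ to (\ref{ode}) with $N_n(0)=1$, with the following property.
Setting $\kappa_n:=\kappa(\lambda_n,\mu_1)$, for each $t>0$ we have
$N_n(t)\geq\exp(\xi t\kappa_n)$ for all large $n$. Passing to a
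subsequence, we may assume that
\[
n\left(1+\varphi(\lambda_n)+\psi(\lambda_n)\right)\leq\kappa_n/n .
\]
Let $e_n$ now denote a basis vector with eigenvalue $\lambda_n^2$, and
set
\begin{equation}\label{series}
u(t):=\sum_n\exp\left(-n-n\varphi(\lambda_n)\right)u_n(t)\,e_n .
\end{equation}
Then $U(0)\in\G_{\varphi,r}$ for every $r$. Given $t>0$ and $R>0$, the
$n$-th term of the series defining $\|U(t)\|_{\psi,-R}^2$ is at least
$\exp(2(\xi t-1/n)\kappa_n)$ for large $n$. So that series
diverges.\qed

\subsubsection*{Proof of Theorem~\ref{thm:iff}(2) and Theorem~\ref{thm:half}(2)}

\head{Building blocks}
In both cases we have numbers $r_\lambda$ with the following property.
For large $\lambda$ and any interval $[t',t'']$, there are a coefficient
on that interval and a solution to (\ref{ode}) with
\begin{equation}\label{blocks}
N(t')=1,\qquad N(t'')\geq C^{-1}\exp\left(r_\lambda(t''-t')\right),
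\end{equation}
where $C$ does not depend on $\lambda$ or on the interval.

In Theorem~\ref{thm:iff} we use Lemma~\ref{lem:block} with $m=\mu_1$ and
$\beta=1$. For $L$ large enough it gives
$r_\lambda=\Phi(\lambda)-L\lambda\ol^2$. In this case we set
$\varphi=\psi=0$.

In Theorem~\ref{thm:half} we have $G(\delta,\mu_1,\mu_2)>0$. After
slightly increasing $\mu_1$, we may also assume that $\mu_1>0$. Take
$\lambda=1$ and start from $u=0$, $u'=1$. Use $c=\mu_1$ until $u'$
vanishes, and then $c=\mu_2$ until $u$ vanishes. Both phases take finite
time, as the equation for $v=u'/u$ shows, because $\mu_1>0$ and
$\delta^2<\mu_2$. Let $T_*$ be the total time, and extend $c$
periodically. By Lemma~\ref{lem:switch}, $N$ is multiplied by $e^G$ in
each period. Rescaling time gives (\ref{blocks}) with
$r_\lambda=G\lambda/T_*$.

In both cases
$\lsS r_\lambda/(\varphi(\lambda)+\psi(\lambda)+2)=+\infty$.

\head{Iteration}
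Let $t_1:=1$. Given $t_n$, choose a large $\lambda_n\in\Sigma$, greater
than the previous ones, such that
\[
r_{\lambda_n}t_n/2\geq n\left(\varphi(\lambda_n)+\psi(\lambda_n)+2\right),
\]
and set $t_{n+1}:=\min\{t_n/2,1/\lambda_n\}$. On $(t_{n+1},t_n]$ let $c$
be the block for the frequency $\lambda_n$, and let $c=\mu_1$ elsewhere.
In the first case $c\in\CC$, by the observation after
Lemma~\ref{lem:block}. In the second case $c$ is measurable with values
in $[\mu_1,\mu_2]$.

Let $u_n$ be the solution in (\ref{blocks}), continued to $[0,+\infty)$
with this coefficient. Equation (\ref{ode}) gives
$|(\log N_n)'|\leq C\lambda_n$. Since $\lambda_nt_{n+1}\leq1$, the
sequence $N_n(0)$ is bounded. Hence the solution (\ref{series}) has
$U(0)\in\G_{\varphi,r}$ for every $r$, whereas
\[
\|U(t_n)\|_{\psi,-R}\geq C^{-1}\exp\left(n+(n-R)\psi(\lambda_n)\right)\to+\infty .
\]
Since $t_n\to0$, both statements are proved.\qed

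\subsubsection*{Proof of Theorem~\ref{thm:iff}, statement (3)}
Let $\sigma\leq1/4$. If $\lsS\Phi<+\infty$, then
$\lambda\ol/\lambda^{1/2}$ is bounded for large $\lambda\in\Sigma$. So
$\lambda\ol^2$ is bounded, and statement (1) applies.

Otherwise $\Phi\to+\infty$ along a divergent sequence in $\Sigma$. If
$\lambda\ol^2$ is bounded along a subsequence, statement (2) applies. If
instead $\lambda\ol^2\to+\infty$, then both $\lambda^{2\sigma}$ and
$\lambda\ol^2$ are negligible with respect to $\kappa(\lambda,\mu_1)$
along the sequence, and statement (2) applies again.\qed

\end{document}
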